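\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\Fp}{{\mathbb F}_{p}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Du}{D_{\rm u}}
\newcommand{\Dl}{D^{b}_{\rm lfgu}}
\newcommand{\Dc}{D^{b}_{\rm ctf}}
\newcommand{\Da}{D_{\rm aff}}
\newcommand{\et}{{\rm \acute{e}t}}
\newcommand{\frp}{{\rm frp}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Lot}{\otimes^{\mathbb L}}
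\newcommand{\RG}{{\mathbb R}\Gamma}
\newcommand{\RHom}{{\mathbb R}{\rm Hom}}
\newcommand{\RuHom}{{\mathbb R}\underline{\rm Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Riemann-Hilbert correspondence for unit $F$-crystals without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a scheme $X$ of characteristic $p>0$ we consider the derived category of all unit $F$-crystals on $X$ over $W_{n}$, with no condition of finite generation, boundedness or Tor-dimension. If $X$ is noetherian of finite Krull dimension, we prove that the solution functor is an anti-equivalence from this category onto the category of complexes of $\Z/p^{n}\Z$-modules on the flat relatively perfect site which is locally generated by affine group schemes. If $X$ is noetherian of infinite dimension, the functor is never fully faithful. For arbitrary $X$ it is fully faithful on crystals of finite Tor-dimension, and among these the locally finitely generated ones correspond to constructible \'etale complexes. This extends the correspondence of Emerton-Kisin and Ohkawa.
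\end{abstract}

\section{Introduction}

The theorem of Kashiwara \cite{Kas} and Mebkhout \cite{Me} recovers a regular holonomic ${\mathcal D}$-module on a complex manifold from its complex of solutions. In characteristic $p>0$ the corresponding theory begins with Katz's description of \'etale local systems by unit Frobenius modules \cite[Proposition 4.1.1]{Katz}. Emerton and Kisin \cite{EK} extended it to constructible complexes on a smooth scheme over $W_{n}(k)$, where $k$ is a perfect field. Ohkawa \cite[Theorem 4.12]{Oh} then obtained an anti-equivalence
\begin{equation}\label{e:oh}
\Dl(X/W_{n})^{\circ}\xrightarrow{\cong}\Dc(X_{\et},\Z/p^{n}\Z)
\end{equation}
for every $k$-variety $X$ that can be immersed in a proper smooth $W_{n}(k)$-scheme. Besides this restriction on $X$, there are three restrictions on the crystals in (\ref{e:oh}): they are bounded, locally finitely generated, and of finite Tor-dimension.
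\bigskip

Our aim is to remove all four restrictions. For any $\Fp$-scheme $X$, let $\Du(X/W_{n})$ be the derived category of quasi-coherent complexes $M$ on the Witt scheme $W_{n}X$ with an isomorphism ${\mathbb L}F^{*}M\cong M$. We call its objects unit $F$-crystals. The small \'etale site is too small to describe them. For instance, over $k=\overline{\mathbb F}_{p}$ the unit module $k[F^{\pm1}]$ has countably many endomorphisms, while its $\Fp$-vector space of solutions $k$ has uncountably many. We therefore take solutions on Kato's category of flat relatively perfect $X$-schemes \cite{K2}, with the fpqc topology. We write $X_{\frp}$ for this site.

Let $\Da(X_{\frp},\Z/p^{n}\Z)$ consist of the complexes which, locally on $X$, can be built by shifts, cones, direct summands and products from affine flat relatively perfect commutative group schemes killed by $p$. Our main result (Theorem \ref{t:main}) is an anti-equivalence
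\begin{equation}\label{e:main}
\Sol_{X}:\Du(X/W_{n})\xrightarrow{\cong}\Da(X_{\frp},\Z/p^{n}\Z)
\end{equation}
\emph{for every noetherian $\Fp$-scheme $X$ of finite Krull dimension and every $n\geq1$}. The scheme $X$ may be singular or non-separated, and it need not be $F$-finite or excellent. The condition on the dimension is exact: \emph{for a noetherian $X$ of infinite dimension, $\Sol_{X}$ is never fully faithful} (Theorem \ref{t:sharp}).

If we retain the condition of finite Tor-dimension, no hypothesis on $X$ is needed. For every $\Fp$-scheme, $\Sol_{X}$ is fully faithful on unit $F$-crystals of locally finite Tor-dimension (Theorem \ref{t:tor}), and it restricts to an anti-equivalence of the form (\ref{e:oh}), compatible with inverse images, tensor products and direct images (Theorem \ref{t:cons}). For an embeddable variety this restriction is Ohkawa's correspondence (Proposition \ref{p:compare}). We treat these three operations only in the locally finitely generated case. For non-noetherian $X$ we do not characterize the image of the larger category of crystals of finite Tor-dimension.
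\bigskip

On a singular scheme $F^{*}$ is not exact, so one cannot pass from a unit complex to its cohomology modules. We work with flat unit modules instead. Over any ring there are enough of them, and Breen's vanishing theorem \cite{Br} allows us to recover them from their solutions. Over a noetherian ring of finite dimension, we use local cohomology and Cohen rings to build every unit complex \emph{in finitely many steps} from reductions modulo $p$ of direct sums of shifted flat unit modules. The ring $W_{n}(R)$ is usually not flat over $\Z/p^{n}\Z$, but the resulting error is killed by a power of Frobenius and is invisible to unit complexes. The essential image is then determined by a fibrewise argument.
\bigskip

The paper is arranged as follows. The second section defines the two sides of (\ref{e:main}) and recalls Breen's theorem. The third section treats flat unit modules over an arbitrary ring. The fourth section contains the d\'evissage by local cohomology. In the fifth section we prove the correspondence and its sharpness. In the sixth section we specialize to locally finitely generated crystals and compare with \cite{Oh}.
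\bigskip

The closest earlier results are the following. Bhatt and Lurie \cite{BL} proved (\ref{e:oh}) for $n=1$ over any $\Fp$-algebra, and a covariant correspondence for all $n$. They remark that their refinements can be combined; Theorem \ref{t:cons} is a statement of that expected kind, and we use their notion of finite generation. Schedlmeier \cite{Sch} and Baudin \cite{Ba} describe constructible complexes by coherent Cartier crystals, the latter for all $n$ on semi-separated noetherian $F$-finite schemes with a unit dualizing complex. Baudin and R\"ulling \cite{BR} embed coherent Cartier crystals into sheaves on Kato's site.

Without finite generation, Mathew \cite{Ma} proved for $n=1$ and regular $F$-finite rings that bounded unit complexes embed fully faithfully into sheaves on the big \'etale site. His result is closely related to \cite[Proposition 2.1]{K1}, and the idea of deducing biduality from Breen's theorem comes from these two papers. Beyond it, (\ref{e:main}) covers singular and non-$F$-finite schemes, all $n$ and unbounded complexes, and it identifies the image of the whole category. Over a field, (\ref{e:main}) is a derived form of Dieudonn\'e theory; see \cite{DG}, and \cite{MMY} for perfect fields.

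\subsection*{Conventions}

We fix a prime $p$ and an integer $n\geq1$, and put $\Lambda=\Z/p^{n}\Z$. The letter $R$ denotes a commutative $\Fp$-algebra and $X$ an $\Fp$-scheme. Rings, modules, schemes and index sets lie in a fixed universe, and sheaves take values in a larger one.

Derived categories are unbounded. We regard them as stable $\infty$-categories in order to glue and to form derived limits and colimits. A full subcategory is \emph{thick} if it is closed under shifts, cones and direct summands, and \emph{localizing} if it is also closed under direct sums.

On $W_{n}(R)$ we have the Frobenius $F(a_{i})=(a_{i}^{p})$, the Verschiebung $V$ and the Teichm\"uller lifts $[a]$, with $FV=VF=p$. The ideals $V^{i}W_{n}(R)$ form the \emph{$V$-filtration}, whose graded pieces are $F^{i}_{*}R$ for $0\leq i<n$. The ideal $VW_{n}(R)$ is nilpotent.

\section{Preliminaries}

\subsection{Unit $F$-crystals}

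Let $A$ be a commutative $\Lambda$-algebra with an endomorphism $\varphi$, and let $A[F]$ be the twisted polynomial ring with $Fa=\varphi(a)F$. A left $A[F]$-module is an $A$-module $N$ with a linear map $\psi_{N}:\varphi^{*}N\to N$. Since $A[F]\otimes_{A}N=\bigoplus_{r\geq0}\varphi^{r*}N$, there is an exact sequence
\begin{equation}\label{e:std}
0\to A[F]\otimes_{A}\varphi^{*}N\to A[F]\otimes_{A}N\to N\to0,
\end{equation}
whose first map sends $1\otimes(1\otimes x)$ to $F\otimes x-1\otimes Fx$. Applying it to a $K$-projective resolution of $M$, we get for $M,N\in D(A[F])$ a distinguished triangle
\begin{equation}\label{e:hom}
\RHom_{A[F]}(M,N)\to\RHom_{A}(M,N)\to\RHom_{A}({\mathbb L}\varphi^{*}M,N)\xrightarrow{+},
\end{equation}
with second map $h\mapsto\psi_{N}\circ\varphi^{*}h-h\circ\psi_{M}$.

We call $M$ \emph{unit} if $\psi_{M}:{\mathbb L}\varphi^{*}M\to M$ is an isomorphism. Unit complexes form a localizing subcategory $\Du(A)$ of $D(A[F])$. For a ring homomorphism $A\to A'$ which is equivariant for the given endomorphisms, the functor $A'\Lot_{A}(-)=A'[F]\Lot_{A[F]}(-)$ preserves unit complexes.

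A \emph{flat} (resp.\ \emph{free}) \emph{unit module} is an $A[F]$-module $N$ which is flat (resp.\ free) over $A$ and has bijective $\psi_{N}$. A complex $\bigoplus_{i\in\Z}N_{i}[-i]$ with all $N_{i}$ flat (resp.\ free) unit modules is called \emph{graded flat} (resp.\ \emph{graded free}).

\begin{defi}
We define $\Du(X/W_{n})$ as the limit of the categories $\Du(W_{n}(R))$, with $\varphi=F$, over the affine open subschemes $\Spec R$ of $X$. The objects of locally finite Tor-dimension over $W_{n}\cO_{X}$ form the full subcategory $\Du(X/W_{n})^{\circ}$.
\end{defi}

Equivalently, an object is a complex $M\in D_{\rm qc}(W_{n}X)$ with an isomorphism ${\mathbb L}F^{*}M\cong M$. These categories satisfy Zariski descent, and they have derived inverse images ${\mathbb L}f^{*}$ and derived tensor products. The next lemma is Dwork's trick. It shows that $W_{n}X$ may be replaced by any lift with Frobenius.

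\begin{lemm}\label{l:dwork}
{\rm(1)} Let $s:A\to A'$ and $w:A'\to A$ be equivariant ring homomorphisms with $ws=\varphi_{A}^{r}$ and $sw=\varphi_{A'}^{r}$ for some $r\geq0$. Then $s$ induces an equivalence $\Du(A)\cong\Du(A')$.

{\rm(2)} Let $\tilde A$ be a $p$-torsion free ring with a lift $\varphi$ of the Frobenius of $R=\tilde A/p$. Then the canonical map $s:\tilde A/p^{n}\to W_{n}(R)$ induces an equivalence $\Du(\tilde A/p^{n})\cong\Du(W_{n}(R))$.
\end{lemm}
\begin{proof}
(1) The map $\psi_{M}$ is $A[F]$-linear and natural in $M$. Hence extension of scalars along $\varphi$ is isomorphic to the identity on unit complexes, and $s$ and $w$ induce mutually inverse functors.

(2) The map $s$ comes from the homomorphism $\tilde A\to W(\tilde A)$ with ghost components $(1,\varphi,\varphi^{2},\dots)$. The last ghost component of $W_{n}(\tilde A)$ induces a homomorphism
\[
w:W_{n}(R)\to\tilde A/p^{n},\qquad(a_{0},\dots,a_{n-1})\mapsto\sum_{i}p^{i}\tilde a_{i}^{\,p^{n-1-i}},
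\]
where $\tilde a_{i}$ is any lift of $a_{i}$. Both maps are equivariant, and $ws=\varphi^{n-1}$. From $s(\tilde a)\equiv[a]$ modulo $V$ we get $s(\tilde a)^{p^{j}}\equiv[a]^{p^{j}}$ modulo $V^{j+1}$. Thus $sw(a_{0},\dots,a_{n-1})=\sum_{i}p^{i}[a_{i}]^{p^{n-1-i}}$, that is, $sw=F^{n-1}$. Now (1) applies.
\end{proof}

\subsection{The solution functor}

An $X$-scheme is \emph{relatively perfect} if its relative Frobenius is an isomorphism. So a flat $R$-algebra is relatively perfect exactly when it is a unit $R[F]$-module for the $p$-th power map. Let $X_{\frp}$ be the category of flat relatively perfect $X$-schemes with fpqc coverings. Flat descent and the $V$-filtration show that the sheaf $W_{n}\cO$ has no higher cohomology on affine objects.

The limit of a tower of faithfully flat maps between affine objects is again a covering in $X_{\frp}$. Hence the topos is replete, and countable products of sheaves are exact \cite[Proposition 3.1.9]{BS}. In particular, for sheaves of $\Lambda$-modules $G_{i}$ we have
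\begin{equation}\label{e:sumprod}
\bigoplus_{i\in\Z}G_{i}[i]\xrightarrow{\cong}\prod_{i\in\Z}G_{i}[i]\quad\text{in }D(X_{\frp},\Lambda).
\end{equation}

For $X=\Spec R$, $A=W_{n}(R)$ and $M\in\Du(A)$, we set
\[
\Sol(M)=\RuHom_{A[F]}(M,W_{n}\cO)\in D(X_{\frp},\Lambda).
\]
Its complex of sections over $\Spec R'$ is $\RHom_{A[F]}(M,W_{n}(R'))$, which depends only on the inverse image of $M$ on $\Spec R'$. So for any $X$ these functors glue to a contravariant functor
\[
\Sol=\Sol_{X}:\Du(X/W_{n})\to D(X_{\frp},\Lambda),
\]
which takes direct sums to products. We omit the shift by the dimension used in \cite{EK}. Full faithfulness means that
\begin{equation}\label{e:ff}
\RHom(M,N)\to\RHom_{\Lambda}(\Sol N,\Sol M)
\end{equation}
is an isomorphism. Both sides satisfy Zariski descent, so this can be checked on small affine open subsets.

In the affine case, we call $N\in\Du(A)$ \emph{good} if (\ref{e:ff}) is an isomorphism for all $M\in\Du(A)$. Good objects form a thick subcategory. By the adjunction
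\begin{equation}\label{e:adj}
\RHom_{\Lambda}(K,\Sol M)=\RHom_{A[F]}\bigl(M,\RHom_{\Lambda}(K,W_{n}\cO)\bigr),
\end{equation}
$N$ is good whenever the evaluation map
\[
{\rm ev}_{N}:N\to\RHom_{\Lambda}(\Sol N,W_{n}\cO)
\]
is an isomorphism.

\subsection{Breen's vanishing theorem}

The category of functors from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector spaces is locally noetherian \cite{PS}, with projective generators $E\mapsto\Fp[E^{a}]$. Hence there is a functorial resolution $Q_{\bullet}(E)\to E$ in which $Q_{0}(E)=\Fp[E]$ and each $Q_{i}(E)$ is a finite sum of terms $\Fp[E^{a}]$ (see also \cite{FLS}). Its differentials are linear combinations of maps induced by matrices over $\Fp$. It extends to all vector spaces by filtered colimits, and then to sheaves.

For an affine commutative $R$-group scheme $G$ killed by $p$, put
\[
C(G)=\Hom_{\Fp}(Q_{\bullet}(G),\cO).
\]
This is a complex of $R[F]$-modules whose terms are finite sums of the rings $\cO(G^{a})$. Its formation commutes with base change and takes cofiltered limits in $G$ to colimits. Since $\cO$ is acyclic on affine schemes, $C(G)$ computes $\RHom_{\Fp}(G,\cO)$ on the big fpqc site of $R$. In particular the groups $H^{i}C(G)$ are additive in $G$ and have long exact sequences. If $G$ is flat and relatively perfect, then $C(G)$ also computes $\RHom_{\Fp}(G,\cO)$ on $(\Spec R)_{\frp}$.

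Breen's theorem \cite{Br} states that ${\rm Ext}^{i}_{\Fp}(\Ga,\Ga)=0$ for $i>0$ on the site of perfect $\Fp$-schemes; other proofs are in \cite{FLS} and the appendix of \cite{Ma}. Computing with $Q_{\bullet}$, this says that over $R=\Fp$
\begin{equation}\label{e:breen}
\varinjlim_{\Fr^{*}}H^{i}C(\Ga)=0\qquad(i>0),
\end{equation}
where $\Fr$ denotes the relative Frobenius.

For an $R$-module $L$, put $\bV(L)=\Spec\Sym_{R}L$. The degree of polynomials gives a grading of the complex $C(\bV(L))$, which we call the weight.

\begin{lemm}\label{l:breen}
Given $i>0$ and $w\geq0$, there is an integer $r$ with the following property. For every $R$ and every flat $R$-module $L$, pullback along $\Fr^{r}:\bV(L)\to\bV(F^{r*}L)$ kills the weight $w$ part of $H^{i}C(\bV(F^{r*}L))$.
\end{lemm}
\begin{proof}
For $L=R=\Fp$ the weight $w$ part is finite-dimensional, so (\ref{e:breen}) gives $r$. The same $r$ works for $L=R$ by base change, for finite free $L$ by additivity, and for flat $L$ by Lazard's theorem.
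\end{proof}

\section{Flat unit modules}

No finiteness assumption is made in this section.

\subsection{Resolutions}

\begin{lemm}\label{l:res}
Let $A$ be a commutative $\Lambda$-algebra with an endomorphism $\varphi$.

{\rm(1)} Every $A[F]$-module $N$ with surjective $\psi_{N}$ is a quotient of a free unit module. In particular, a flat unit module has a left resolution by free unit modules with flat unit syzygies.

{\rm(2)} Let $A\to A'$ be an equivariant surjection. Every free unit module over $A'$ is a direct summand of the reduction of a free unit module over $A$. If the kernel is nilpotent, it is itself such a reduction.

{\rm(3)} Every object of $\Du(A)$ of finite Tor-dimension over $A$ lies in the thick subcategory generated by flat unit modules.
\end{lemm}
\begin{proof}
For a module $P$ with a chosen basis we identify $\varphi^{*}P$ with $P$. As in Whitehead's lemma, any two endomorphisms $a,b$ of $P$ give an automorphism
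\[
\Psi(a,b)=
\begin{pmatrix}1&0\\-b&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}
=\begin{pmatrix}a&ab-1\\1-ba&2b-bab\end{pmatrix}
\]
of $P\oplus P$. Taking it as the structural map makes $P\oplus P$ a free unit module.

(1) Choose an $A$-linear surjection $\pi:P\to N$ with $P$ free. Then $\pi'=\psi_{N}\circ\varphi^{*}\pi:P\to N$ is also surjective. Choose $a,b$ with $\pi a=\pi'$ and $\pi'b=\pi$. We have $(\pi,0)\Psi(a,b)=(\pi',0)$, so the surjection $(\pi,0):P\oplus P\to N$ is $A[F]$-linear. If $N$ is a flat unit module, so is the kernel.

(2) Let $\psi$ be the structural map of the given module. Lift $\psi$ and $\psi^{-1}$ to endomorphisms $a$ and $b$ of a free $A$-module. Then $\Psi(a,b)$ reduces to $\psi\oplus\psi^{-1}$. If the kernel is nilpotent, $a$ is already invertible.

(3) Let $M$ have Tor-amplitude in $[u,v]$. If $u=v$, it is a shifted flat unit module. Otherwise, by right exactness of $\varphi^{*}$ and (1), there is a surjection $P\to H^{v}(M)$ from a free unit module. By (\ref{e:std}), $P$ has projective dimension at most one over $A[F]$, so the surjection lifts to $P[-v]\to M$. The cone has Tor-amplitude in $[u,v-1]$, and we conclude by induction.
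\end{proof}

\subsection{The case $n=1$}

Let $N$ be a flat unit module over $R$. Put
\[
B_{N}=\Sym_{R}(N)/(x^{p}-Fx\mid x\in N),\qquad G_{N}=\Spec B_{N}.
\]
This is the usual group scheme attached to a Frobenius module \cite[IV, \S3]{DG}. It represents $R'\mapsto\Hom_{R[F]}(N,R')$, and it is the kernel of
\[
\wp=\Fr-\bV(\psi_{N}):\bV(N)\to\bV(F^{*}N).
\]

\begin{lemm}\label{l:group}
The map $\wp$ is faithfully flat, and $G_{N}$ is flat and relatively perfect over $R$. If $0\to N'\to N\to N''\to0$ is an exact sequence of flat unit modules, then $G_{N}\to G_{N'}$ is faithfully flat.
\end{lemm}
\begin{proof}
We use a standard fact. Let $S\to S'$ be a map of rings with exhaustive increasing ${\mathbb N}$-filtrations such that $\gr S\to\gr S'$ is faithfully flat. Then $S\to S'$ is faithfully flat, and $\gr(S'\otimes_{S}T)=\gr S'\otimes_{\gr S}\gr T$ for every exhaustively ${\mathbb N}$-filtered $S$-module $T$. Indeed, take a filtered free resolution of $T$ whose associated graded complex resolves $\gr T$. After tensoring with $S'$, the associated graded complex is still acyclic in positive degrees. This gives both the formula and the vanishing of higher Tor, and every module admits such a filtration.

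Give $N$ degree $1$ and $F^{*}N$ degree $p$. The associated graded map of $\wp^{*}:\Sym(F^{*}N)\to\Sym(N)$ is the relative Frobenius. It is faithfully flat when $N$ is finite free, hence in general by Lazard's theorem. Therefore $\wp$ is faithfully flat, $B_{N}$ is flat, and $\gr B_{N}=\Sym(N)/(x^{p}\mid x\in N)$. The relative Frobenius $F^{*}B_{N}=B_{F^{*}N}\to B_{N}$ is induced by $\psi_{N}$, so it is an isomorphism.

As a sequence of $R$-modules, the given exact sequence is a filtered colimit of split sequences $0\to N'\to N'\oplus L\to L\to0$ with $L$ finite free. Thus $\gr B_{N}$ is a filtered colimit of $\gr B_{N'}$-algebras which are free of positive rank. The fact above gives the last assertion.
\end{proof}

\begin{prop}\label{p:one}
Let $n=1$ and let $N$ be a flat unit module over $R$. Then $\Sol(N)=G_{N}$, placed in degree zero, and ${\rm ev}_{N}$ is an isomorphism.
\end{prop}
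\begin{proof}
If $N$ is free, (\ref{e:hom}) identifies $\Sol(N)$ with the two-term complex of sheaves given by $\wp$. The fibre of $\wp$ over an $R'$-point is a $G_{N}$-torsor, so by descent it is faithfully flat and relatively perfect over $R'$. Hence $\wp$ is surjective on $(\Spec R)_{\frp}$, and $\Sol(N)=G_{N}$.

For flat $N$, choose an exact sequence $0\to N'\to P\to N\to0$ with $P$ free unit. The map $G_{P}\to G_{N'}$ is a covering by Lemma \ref{l:group}, so $H^{1}\Sol(N)=0$. Moreover $H^{i+1}\Sol(N)\cong H^{i}\Sol(N')$ for $i\geq1$. Induction on $i$, for all flat unit modules at once, proves the first assertion.

It remains to compute the cohomology of $C(G_{N})$. On the big fpqc site the sequence
\[
0\to G_{N}\to\bV(N)\xrightarrow{\wp}\bV(F^{*}N)\to0
\]
is exact, and we use its long exact sequence. For a flat module $L$, the group $H^{0}C(\bV(L))$ of additive polynomials is $R[F]\otimes_{R}L$; this is clear for finite free $L$ and passes to colimits. So $\wp^{*}$ on $H^{0}$ is the first map of (\ref{e:std}). It is injective with cokernel $N$, and the induced map $N\to H^{0}C(G_{N})$ is the evaluation. It now suffices to show that $\wp^{*}$ is bijective on $H^{i}$ for $i>0$.

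Put $\sigma=\bV(\psi_{N})^{-1}\circ\Fr$, so that $\wp=\bV(\psi_{N})\circ(\sigma-1)$. Naturality of $\Fr$ gives $\sigma^{r}=\bV(\psi_{r})^{-1}\circ\Fr^{r}$, where $\psi_{r}:F^{r*}N\to N$ is the iterate of $\psi_{N}$. Pullback along $\bV(\psi_{r})^{-1}$ preserves weights. Hence Lemma \ref{l:breen} shows that $\sigma^{*}$ is locally nilpotent on $H^{i}C(\bV(N))$ for $i>0$. Therefore $(\sigma-1)^{*}=\sigma^{*}-1$ is bijective there.
\end{proof}

\subsection{The general case}

In the rest of the paper we write $A=W_{n}(R)$.

\begin{prop}\label{p:flat}
Let $N$ be a flat unit module over $A$ and put $\bar N=R\otimes_{A}N$. Then $\Sol(N)$ is a flat sheaf of $\Lambda$-modules $G$ in degree zero, with $G/pG=G_{\bar N}$, and ${\rm ev}_{N}$ is an isomorphism.
\end{prop}
\begin{proof}
The $V$-filtration of $W_{n}\cO$ consists of $A[F]$-submodules. By adjunction and Proposition \ref{p:one},
\[
\RuHom_{A[F]}(N,F^{i}_{*}\cO)=\RuHom_{R[F]}(F^{i*}\bar N,\cO)=G_{F^{i*}\bar N}.
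\]
So $\Sol(N)$ is a sheaf $G$ with a filtration $G=G^{0}\supset\dots\supset G^{n}=0$ having these graded pieces. Multiplication by $p^{i}$ on $W_{n}\cO$ induces the $p^{i}$-th power map $\cO\to F^{i}_{*}\cO$. Since $h(x)^{p^{i}}=h(F^{i}x)$ for a section $h$ of $G_{\bar N}$, the map $p^{i}:G^{0}/G^{1}\to G^{i}/G^{i+1}$ is composition with $\psi_{i}:F^{i*}\bar N\to\bar N$. It is thus an isomorphism for $i<n$. It follows that $G^{i}=p^{i}G$ and that $G$ is flat.

Consequently $\RHom_{\Lambda}(G,\cO)=\RHom_{\Fp}(G_{\bar N},\cO)=\bar N$. Hence $\RHom_{\Lambda}(G,W_{n}\cO)$ lies in degree zero, and the $V$-filtration induces on it a filtration with graded pieces $\bar N$. The map ${\rm ev}_{N}$ respects filtrations if we filter $N$ by the submodules $(V^{i}A)N$, whose graded pieces are $F^{i*}\bar N$ by flatness. On the $i$-th graded piece, it sends $a\otimes x$ to the homomorphism $h\mapsto ah(x)^{p^{i}}=h(aF^{i}x)$. This is again the isomorphism $\psi_{i}$.
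\end{proof}

\begin{coro}\label{c:graded}
If $N\in\Du(A)$ is graded flat or of finite Tor-dimension, then ${\rm ev}_{N}$ is an isomorphism. In particular $N$ is good.
\end{coro}
\begin{proof}
The second case follows from Proposition \ref{p:flat} and Lemma \ref{l:res} (3). If $N=\bigoplus N_{i}[-i]$ is graded flat, then $\Sol(N)=\bigoplus\Sol(N_{i})[i]$ by (\ref{e:sumprod}). So ${\rm ev}_{N}$ is the canonical isomorphism $\bigoplus N_{i}[-i]\to\prod N_{i}[-i]$.
\end{proof}

\section{Local cohomology and d\'evissage}

In this section $R$ is noetherian of finite Krull dimension $d$. Let $Z\subset\Spec R$ be the closed subset defined by $f_{1},\dots,f_{h}$. On $D(A[F])$, the functor $\RG_{Z}$ is the tensor product with the \v Cech complex
\begin{equation}\label{e:cech}
A\to\bigoplus_{i}W_{n}(R[1/f_{i}])\to\dots\to W_{n}(R[1/f_{1}\cdots f_{h}]).
\end{equation}
The terms are localizations of $A$ at Teichm\"uller lifts, and they are flat unit modules. For a prime $\fp$ we write $M_{\fp}=W_{n}(R_{\fp})\otimes_{A}M$. Recall the filtration by codimension of support \cite[Chapter IV]{Ha}: every $M\in D(A[F])$ is a successive extension of the $d+1$ objects
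\begin{equation}\label{e:coniveau}
\bigoplus_{{\rm ht}\,\fp=h}\RG_{\fp}(M_{\fp}),\qquad0\leq h\leq d.
\end{equation}
They are unit if $M$ is. The same filtration exists for complexes of modules over any commutative $R$-algebra.

\begin{prop}\label{p:gen}
The objects $N\Lot_{\Lambda}\Fp$ with $N$ graded flat generate $\Du(A)$ as a thick subcategory. In particular, the free unit modules generate $\Du(A)$ as a localizing subcategory.
\end{prop}

The proof uses two lemmas. The first is a version of the full faithfulness in Kashiwara's theorem (compare \cite[Proposition 15.5.3]{EK}).

\begin{lemm}\label{l:kas}
Suppose that $R$ is local, with maximal ideal $\fm$ and residue field $\kappa$. The functor $\Du(A)\to\Du(W_{n}(\kappa))$ is fully faithful on the objects supported at the closed point.
\end{lemm}
\begin{proof}
Let $M,N$ be such objects. For $t\geq1$, denote by $M_{t},N_{t}$ their derived base changes to $W_{n}(R/\fm^{t})$, and let $I_{t}$ be the kernel of $A\to W_{n}(R/\fm^{t})$. Let $K$ be the Koszul complex over $A$ on $[f_{1}],\dots,[f_{d}]$, where $f_{1},\dots,f_{d}$ is a system of parameters.

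The $V$-filtration on $K\otimes_{A}I_{t}$ has as graded pieces the Koszul complexes of the $R$-module $\fm^{t}$ on $f_{1}^{p^{i}},\dots,f_{d}^{p^{i}}$. Their cohomology is pro-zero in $t$. Indeed, fix $t$ and a power $\fm^{c}$ which kills the cohomology at level $t$. By the Artin-Rees lemma, the cycles at a sufficiently high level lie in $\fm^{c}$ times the cycles at level $t$. The complexes $K\otimes_{A}I_{t}$ are uniformly bounded, so they form a pro-zero tower in $D(A)$.

Let $T=\varprojlim_{t}I_{t}\Lot_{A}N$ be the fibre of $N\to\varprojlim_{t}N_{t}$. We have shown that $K\otimes_{A}T=0$ for every system of parameters. The complex (\ref{e:cech}) is a colimit of duals of such Koszul complexes. Hence $\RHom_{A}(M,T)=0$, and the same holds for ${\mathbb L}F^{*}M\cong M$. By (\ref{e:hom}),
\[
\RHom_{A[F]}(M,N)=\varprojlim_{t}\RHom_{W_{n}(R/\fm^{t})[F]}(M_{t},N_{t}).
\]
A power of the Frobenius of $R/\fm^{t}$ factors through $\kappa$. So by Lemma \ref{l:dwork} (1), every term of this tower maps isomorphically to the term with $t=1$.
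\end{proof}

\begin{lemm}\label{l:field}
Let $\kappa$ be a field of characteristic $p$ and $M\in\Du(W_{n}(\kappa))$. Then $M\Lot_{\Lambda}\Fp\cong N\Lot_{\Lambda}\Fp$ for some graded free $N$.
\end{lemm}
\begin{proof}
Choose a Cohen ring of $\kappa$ with a lift of Frobenius, and let $S$ be its reduction modulo $p^{n}$. By Lemma \ref{l:dwork} (2), it suffices to prove the assertion in $\Du(S)$. Since $S$ is flat over $\Lambda$, the object $M\Lot_{\Lambda}\Fp$ is $\kappa\Lot_{S}M\in\Du(\kappa)$, regarded as a complex over $S[F]$. The ring $\kappa[F]$ is left hereditary by (\ref{e:std}), so this complex is the direct sum of its shifted cohomology modules. These are unit because Frobenius is flat on $\kappa$. They lift to free unit modules over $S$ by Lemma \ref{l:res} (2).
\end{proof}

We can now prove Proposition \ref{p:gen}.

\begin{proof}
Let $\mathcal T$ be the thick subcategory in question. As $\Lambda$ is a successive extension of copies of $\Fp$, it is enough to show that $M\Lot_{\Lambda}\Fp\in\mathcal T$ for every $M\in\Du(A)$. By (\ref{e:coniveau}) we may assume that $M=\bigoplus_{{\rm ht}\,\fp=h}M(\fp)$, where $M(\fp)\in\Du(W_{n}(R_{\fp}))$ is supported at the closed point.

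By Lemmas \ref{l:field} and \ref{l:res} (2), there is a graded free $N(\fp)$ over $W_{n}(R_{\fp})$ such that $M(\fp)\Lot_{\Lambda}\Fp$ becomes a direct summand of $N(\fp)\Lot_{\Lambda}\Fp$ after base change to $W_{n}(\kappa(\fp))$. The objects $N(\fp)$ and $\RG_{\fp}N(\fp)$ have the same base change. Lemma \ref{l:kas} therefore shows that $M\Lot_{\Lambda}\Fp$ is a direct summand of
\[
\Bigl(\bigoplus_{{\rm ht}\,\fp=h}\RG_{\fp}N(\fp)\Bigr)\Lot_{\Lambda}\Fp.
\]
Compute each $\RG_{\fp}$ by (\ref{e:cech}) with a system of parameters of $R_{\fp}$. The length $h$ does not depend on $\fp$, and flat unit modules over $W_{n}(R_{\fp})$ are flat unit modules over $A$. So the object in parentheses is a successive extension of $h+1$ graded flat objects. This proves the first assertion. The second follows from Lemma \ref{l:res} (1) and a free resolution of $\Fp$ over $\Lambda$.
\end{proof}

The filtration (\ref{e:coniveau}) also gives two fibrewise criteria that need no finite generation.

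\begin{lemm}\label{l:fibre}
{\rm(1)} Let $C$ be a complex of flat $R$-modules in degrees $\geq0$ such that $H^{i}(C\otimes_{R}\kappa(\fp))=0$ for all $i>0$ and all primes $\fp$. Then $H^{i}(C\otimes_{R}T)=0$ for all $i>d$ and all $R$-modules $T$. Here the tensor products are termwise.

{\rm(2)} A homomorphism $B\to B'$ of flat $R$-algebras is faithfully flat if $B\otimes_{R}\kappa(\fp)\to B'\otimes_{R}\kappa(\fp)$ is faithfully flat for every $\fp$.
\end{lemm}
\begin{proof}
For a module $T$, the cohomology of $\RG_{\fp}(T_{\fp})$ lies in degrees $[0,d]$. Each cohomology module is an increasing union of finite successive extensions of submodule quotients which are $\kappa(\fp)$-vector spaces.

In (1), the functor $C\otimes_{R}(-)$ preserves quasi-isomorphisms of bounded complexes, and it takes these cohomology modules to complexes with cohomology in degree zero only. So the assertion follows from (\ref{e:coniveau}).

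In (2), let $T$ be a $B$-module. Since $B$ and $B'$ are flat over $R$, the functors ${\rm Tor}^{B}_{i}(-,B')$ for $i>0$ vanish on $B\otimes_{R}\kappa(\fp)$-modules, hence on the cohomology modules above. By (\ref{e:coniveau}), $T\Lot_{B}B'$ lies in degrees $\geq0$. Thus $B'$ is flat over $B$. Surjectivity on spectra is a fibrewise condition.
\end{proof}

\section{Riemann-Hilbert correspondence for unit $F$-crystals}

\subsection{Crystals of finite Tor-dimension}

\begin{theo}\label{t:tor}
For every $\Fp$-scheme $X$, the functor $\Sol_{X}$ is fully faithful on $\Du(X/W_{n})^{\circ}$. More precisely, (\ref{e:ff}) is an isomorphism for all $M\in\Du(X/W_{n})$ and $N\in\Du(X/W_{n})^{\circ}$.
\end{theo}
\begin{proof}
The assertion is local on $X$, so it follows from Corollary \ref{c:graded}.
\end{proof}

\subsection{The correspondence on noetherian schemes}

\begin{defi}
For an affine scheme $U$, let ${\mathcal A}(U)$ be the smallest thick subcategory of $D(U_{\frp},\Lambda)$ which is closed under products and contains the sheaves represented by affine flat relatively perfect commutative $U$-group schemes killed by $p$. We define $\Da(X_{\frp},\Lambda)$ as the full subcategory of $D(X_{\frp},\Lambda)$ of complexes $K$ such that $K|_{U}\in{\mathcal A}(U)$ for all members $U$ of some affine open covering of $X$.
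\end{defi}

\begin{theo}\label{t:main}
Let $X$ be a noetherian $\Fp$-scheme of finite Krull dimension. Then the solution functor is an anti-equivalence
\[
\Sol_{X}:\Du(X/W_{n})\xrightarrow{\cong}\Da(X_{\frp},\Z/p^{n}\Z).
\]
\end{theo}

We first prove two lemmas, in which $R$ is noetherian of finite dimension $d$.

\begin{lemm}\label{l:modp}
Let $N=\bigoplus N_{i}[-i]$ be graded flat over $A$, and put $\bar N_{i}=R\otimes_{A}N_{i}$. Then $N\Lot_{\Lambda}\Fp$ is good, and $\Sol(N\Lot_{\Lambda}\Fp)\cong\prod_{i}G_{\bar N_{i}}[i]$.
\end{lemm}
\begin{proof}
Let $J_{m}$ be the part in degrees $[0,m]$ of the right resolution
\[
\Lambda\xrightarrow{p}\Lambda\xrightarrow{p^{n-1}}\Lambda\xrightarrow{p}\cdots
\]
of $\Fp$. The $J_{m}$ form a tower of perfect complexes with compatible maps $\Fp\to J_{m}$. The colimit of their duals is a free left resolution of $\Fp$. Each $N\otimes_{\Lambda}J_{m}$ is good by Corollary \ref{c:graded}. To prove that $N\Lot_{\Lambda}\Fp$ is good, it therefore suffices to show that the natural maps
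\begin{align}
\varinjlim_{m}\Sol(N\otimes_{\Lambda}J_{m})&\to\Sol(N\Lot_{\Lambda}\Fp),\label{e:a}\\
\RHom_{A[F]}(M,N\Lot_{\Lambda}\Fp)&\to\varprojlim_{m}\RHom_{A[F]}(M,N\otimes_{\Lambda}J_{m})\label{e:b}
\end{align}
are isomorphisms, the second for all $M\in\Du(A)$.

Let $G_{i}=\Sol(N_{i})$, which is flat over $\Lambda$. By (\ref{e:sumprod}), $\Sol(N)$ is both the sum and the product of the $G_{i}[i]$. So (\ref{e:a}) is the map
\[
\bigoplus_{i}(G_{i}/pG_{i})[i]\to\prod_{i}\RuHom_{\Lambda}(\Fp,G_{i})[i]=\prod_{i}\Ker(p:G_{i}\to G_{i})[i]
\]
given by $p^{n-1}$. It is an isomorphism by flatness and (\ref{e:sumprod}). With Proposition \ref{p:flat}, this also gives the stated formula.

For (\ref{e:b}), let $T$ be the cone in $D(A[F])$ of
\[
\nu:N\Lot_{\Lambda}\Fp\to\varprojlim_{m}N\otimes_{\Lambda}J_{m}=\RHom_{\Lambda}(\Fp,N).
\]
We claim that $F^{2n}$ kills the cohomology of $T$. Let $a\in A$. If $p^{n-1}a=0$, then $F^{n-1}a\in VA$, and so $F^{n}a\in pA$. If $pa=0$, then $Fa\in V^{n-1}A$, and so $F^{n}a\in p^{n-1}A$. Thus $F^{n}$ kills the cohomology of the periodic complex
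\[
\cdots\to A\xrightarrow{p}A\xrightarrow{p^{n-1}}A\to\cdots.
\]
By flatness the same holds with $N_{i}$ in place of $A$. Hence $F^{n}$ kills ${\rm Tor}^{\Lambda}_{j}(N_{i},\Fp)$ and ${\rm Ext}^{j}_{\Lambda}(\Fp,N_{i})$ for $j>0$, as well as the kernel and cokernel of $p^{n-1}:N_{i}/pN_{i}\to\Ker(p:N_{i}\to N_{i})$. The map
\[
H^{i}(\nu):\bigoplus_{j\geq0}{\rm Tor}^{\Lambda}_{j}(N_{i+j},\Fp)\to\prod_{j\geq0}{\rm Ext}^{j}_{\Lambda}(\Fp,N_{i-j})
\]
is $p^{n-1}$ between the terms with $j=0$, and its other components vanish. The claim follows.

Let $P$ be a free unit module. The operator $h\mapsto\psi_{T}\circ F^{*}h\circ\psi_{P}^{-1}$ is nilpotent on $H^{i}\RHom_{A}(P,T)=\Hom_{A}(P,H^{i}T)$, by the claim. So (\ref{e:hom}) gives $\RHom_{A[F]}(P,T)=0$. By Proposition \ref{p:gen}, $\RHom_{A[F]}(M,T)=0$ for every unit complex $M$. This proves (\ref{e:b}).
\end{proof}

\begin{lemm}\label{l:image}
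Let $n=1$, and let $G$ be an affine flat relatively perfect commutative $R$-group scheme killed by $p$. Then $G$ is a direct summand of $\Sol(M)$ for a bounded complex $M$ of flat unit modules.
\end{lemm}
\begin{proof}
Put $C=C(G)$. It is a complex of flat unit modules with $C^{0}=\cO(G)$. Let $\partial:G_{C^{1}}\to G_{C^{0}}$ be induced by the differential. Let $\delta:G\to G_{C^{0}}$ be the morphism of schemes which regards an $R$-algebra homomorphism $\cO(G)\to R'$ as an $R[F]$-linear map. We claim:
\begin{enumerate}
\item[(a)] the morphism $G\times G_{C^{1}}\to G_{C^{0}}$, $(g,y)\mapsto\delta(g)+\partial(y)$, is faithfully flat;
\item[(b)] if $\delta(g)=\partial(y)$ for points $g,y$ with values in a flat $R$-algebra $R'$, then $g=0$.
\end{enumerate}

Suppose first that $R$ is a field. Then $L=H^{0}(C)=\Hom(G,\Ga)$ is a unit module. The Verschiebung of $G$ is zero, because $p=0$ on $G$ and $\Fr$ is invertible. By the classification of affine commutative groups with zero Verschiebung \cite[IV, \S3, 6.7]{DG}, the evaluation map $G\to G_{L}$ is an isomorphism. This map is $\pi\delta$, where $\pi:G_{C^{0}}\to G_{L}$ is the restriction. The kernel of $\pi$ is $G_{C^{0}/L}$, and $\partial$ is faithfully flat onto this kernel by Lemma \ref{l:group}. This proves (a) and (b) over a field. Moreover $H^{i}(C)=0$ for $i>0$ in this case, by Proposition \ref{p:one}.

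For general $R$, (a) follows from Lemma \ref{l:fibre} (2). In (b), the point $g$ vanishes over every $R'\otimes_{R}\kappa(\fp)$. By flatness, $R'\otimes_{R}R_{\rm red}$ embeds in the product of these rings over the minimal primes of $R$. So $g$ vanishes modulo a nilpotent ideal. A relatively perfect scheme is formally unramified, and hence $g=0$.

By the field case, Lemma \ref{l:fibre} (1) applies to $C$. It shows that $H^{i}(C)=0$ for $i>d$, and that $Y=\Coker(C^{d}\to C^{d+1})$ is a pure submodule of $C^{d+2}$. So $Y$ is flat, and it is unit by right exactness of $F^{*}$. Thus
\[
M=(C^{0}\to\dots\to C^{d+1}\to Y)
\]
is a bounded complex of flat unit modules, quasi-isomorphic to $C=\RHom_{\Fp}(G,\cO)$. The adjunction (\ref{e:adj}) gives a morphism $\eta:G\to\Sol(M)$.

By Proposition \ref{p:one}, $\Sol(M)$ is the complex $\cdots\to G_{C^{1}}\to G_{C^{0}}$ in degrees $\leq0$. The composite of $\eta$ with $\Fp[G]\to G$ is adjoint to the projection $M\to C^{0}$. Hence the homomorphism $H^{0}(\eta):G\to\Coker\partial$ is induced by $\delta$. It is surjective by (a) and injective by (b). So the truncation map $\Sol(M)\to\Coker\partial\cong G$ is a retraction of $\eta$.
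\end{proof}

We turn to the proof of Theorem \ref{t:main}.

\begin{proof}
Suppose first that $X=\Spec R$. By Proposition \ref{p:gen} and Lemma \ref{l:modp}, every object is good. So $\Sol$ is fully faithful, and the same two results show that its essential image ${\mathcal I}_{n}$ is contained in ${\mathcal A}(X)$. Since $\Du(A)$ has direct sums and split idempotents, ${\mathcal I}_{n}$ is thick and closed under products. For $n=1$, Lemma \ref{l:image} now gives ${\mathcal I}_{1}={\mathcal A}(X)$.

For general $n$, it remains to show that restriction of scalars along $\Lambda\to\Fp$ sends ${\mathcal I}_{1}$ into ${\mathcal I}_{n}$. The objects of $\Du(R)$ whose solution complex lies in ${\mathcal I}_{n}$ form a localizing subcategory. It contains every free unit module $\bar P$. Indeed, $\bar P$ lifts to a free unit module $P$ over $A$ by Lemma \ref{l:res} (2), and $G_{\bar P}\cong\Sol(P\Lot_{\Lambda}\Fp)$ by Lemma \ref{l:modp}. By Proposition \ref{p:gen} this subcategory is all of $\Du(R)$. Hence ${\mathcal I}_{n}={\mathcal A}(X)$.

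For general $X$, the affine case shows that $\Sol$ is fully faithful on every open subscheme and takes values in $\Da(X_{\frp},\Lambda)$. An object of $\Da(X_{\frp},\Lambda)$ is locally in the essential image. Its local preimages glue, by full faithfulness and Zariski descent.
\end{proof}

\subsection{Necessity of the hypothesis on the dimension}

\begin{theo}\label{t:sharp}
Let $X$ be a noetherian $\Fp$-scheme. Then $\Sol_{X}$ is fully faithful on $\Du(X/W_{n})$ if and only if $X$ has finite Krull dimension.
\end{theo}
\begin{proof}
By Theorem \ref{t:main}, we may assume that $\dim X=\infty$. Choose points $x_{1},x_{2},\dots$ such that $h_{i}=\dim\cO_{X,x_{i}}$ tends to infinity. Let $E=\bigoplus_{j\in\Z}W_{n}\cO_{X}\,e_{j}$ be the unit $F$-crystal with $Fe_{j}=e_{j+1}$. Let $N_{i}$ be the direct image of $\RG_{x_{i}}(E_{x_{i}})[h_{i}]$ under $\Spec\cO_{X,x_{i}}\to X$. On an affine open subset $\Spec R$ it is $\RG_{\fp}(E_{\fp})[h_{i}]$ if $x_{i}$ corresponds to a prime $\fp$ of $R$, and it is zero otherwise. In particular it is unit.

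We claim that $\Sol(N_{i})$ lies in degrees $\geq h_{i}$. Let $R'$ be a flat $R$-algebra. As $R$ is noetherian, the derived $\fp$-adic completion of $R'$ lies in degree zero. By the $V$-filtration, so does $\RHom_{A}(\RG_{\fp}A,W_{n}(R'))$, where $\RG_{\fp}$ denotes cohomology with support in the closure of $\fp$. Therefore
\[
\RHom_{A}(\RG_{\fp}(E_{\fp}),W_{n}(R'))=\RHom_{A}\bigl(E_{\fp},\RHom_{A}(\RG_{\fp}A,W_{n}(R'))\bigr)
\]
lies in degrees $\geq0$, and the claim follows from (\ref{e:hom}).

Put $N=\bigoplus_{i}N_{i}$. By the claim, the projections $N\to N_{i}$ induce an isomorphism $\bigoplus_{i}\Sol(N_{i})\to\prod_{i}\Sol(N_{i})=\Sol(N)$. If $\Sol$ were fully faithful, these projections would make $N$ the product of the $N_{i}$ in $\Du(X/W_{n})$. The functor $\RHom(W_{n}\cO_{X},-)$ is the fibre of $F-1$ on $\RG(X,-)$, so it commutes with direct sums. The direct sum of the groups $\Hom(W_{n}\cO_{X},N_{i}[1])$ would then equal their product, and almost all of them would vanish.

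We show that none of them vanishes. Write $x=x_{i}$ and $h=h_{i}$. Since $\RG(X,N_{i})$ lies in degrees $\leq0$,
\[
\Hom(W_{n}\cO_{X},N_{i}[1])=\Coker\bigl(F-1\mid H^{h}_{x}(E_{x})\bigr)=\varinjlim_{F}H^{h}_{x}(W_{n}(\cO_{X,x})).
\]
This group surjects onto $\varinjlim_{F}H^{h}_{x}(\cO_{X,x})$. Hochster's monomial theorem in characteristic $p$ \cite{Ho} says that the \v Cech class of $1/(f_{1}\cdots f_{h})$ in $H^{h}_{x}(\cO_{X,x})$ is nonzero for every system of parameters $f_{1},\dots,f_{h}$. Frobenius takes such a class to another one. So the colimit is nonzero.
\end{proof}

\begin{rema}
On a non-noetherian scheme $\Sol$ can even kill a nonzero crystal. Take $n=1$, $R=\Fp[t_{1}^{1/p^{\infty}},t_{2}^{1/p^{\infty}},\dots]$, and let $M=\Fp$ be the residue field at the origin. It is unit because $R$ is perfect. The infinite sequence $t_{1},t_{2},\dots$ kills $M$ and is weakly regular on every flat $R$-algebra $R'$. Hence $\RHom_{R}(M,R')=0$, and $\Sol(M)=0$.
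\end{rema}

\section{Locally finitely generated unit $F$-crystals}

In this section $X$ and $R$ are arbitrary again.

\subsection{Constructible complexes}

Following the definition in \cite{BL} for $n=1$, let $\Dl(X/W_{n})^{\circ}$ consist of the unit $F$-crystals which are perfect complexes over $W_{n}(R)[F]$ on the members $\Spec R$ of some affine open covering. It is contained in $\Du(X/W_{n})^{\circ}$. Let $\Dc(X_{\et},\Lambda)$ consist of the complexes which, on each affine open subset, are bounded, of finite Tor-dimension and have constructible cohomology.

Let $\epsilon:X_{\frp}\to X_{\et}$ be the natural morphism of sites and put $\Sol^{\et}={\mathbb R}\epsilon_{*}\Sol$. Locally this is $\RuHom_{A[F]}(-,W_{n}\cO)$ on the small \'etale site.

\begin{theo}\label{t:cons}
For every $\Fp$-scheme $X$ there is an anti-equivalence
\[
\Sol^{\et}:\Dl(X/W_{n})^{\circ}\xrightarrow{\cong}\Dc(X_{\et},\Z/p^{n}\Z),
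\]
and $\Sol\cong\epsilon^{-1}\Sol^{\et}$ on its source. On an affine scheme, the quasi-inverse is $\RHom_{\Lambda}(-,W_{n}\cO)$. Moreover:

{\rm(1)} $\Sol^{\et}$ preserves derived tensor products, and it takes ${\mathbb L}f^{*}$ to $f^{-1}$ for every morphism $f$.

{\rm(2)} Let $f:X\to Y$ be separated and of finite presentation, with $Y$ quasi-compact and quasi-separated, and let $f_{+}$ be the functor corresponding to $f_{!}$. If $f$ is \'etale, then $f_{+}={\mathbb R}f_{*}$. If $f$ is proper, then $f_{+}$ is left adjoint to ${\mathbb L}f^{*}$.
\end{theo}

By Nagata compactification, (2) describes $f_{+}$ in terms of crystals alone. The proof uses Lyubeznik's generating morphisms \cite{Ly}, as do those in \cite{EK} and \cite{BL}. For an $m\times m$ matrix $\beta$ over $A$, let $M_{\beta}$ be the cokernel of right multiplication by $1-\beta F$ on $A[F]^{m}$. This map is injective, and $M_{\beta}$ is the colimit of the system $A^{m}\to F^{*}A^{m}\to F^{2*}A^{m}\to\cdots$ defined by $\beta$. So $M_{\beta}$ is a flat unit module which is perfect over $A[F]$.

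\begin{lemm}\label{l:beta}
Every unit complex $M$ which is perfect over $A[F]$ lies in the thick subcategory generated by the $M_{\beta}$.
\end{lemm}
\begin{proof}
The top cohomology $H=H^{v}(M)$ has finitely many generators $y_{i}$ over $A[F]$, and $H=A\cdot FH$. For large $r$, the column $x$ of all $F^{j}y_{i}$ with $j\leq r$ therefore satisfies $x=\beta Fx$ for some $\beta$. This gives a surjection $M_{\beta}\to H$. It lifts to $M_{\beta}[-v]\to M$, because $M_{\beta}$ has projective dimension at most one. The cone is perfect and unit, and lies in degrees $<v$.

Repeating this, we get triangles $P\to M\to T\xrightarrow{+}$ with $P$ in the thick subcategory and $T$ in arbitrarily low degrees. Since $M$ is perfect, the map $M\to T$ is eventually zero. Then $M$ is a direct summand of $P$.
\end{proof}

Recall that for an \'etale $R$-algebra $B$, the ring $W_{n}(B)$ is the \'etale $A$-algebra lifting $B$. So it is a flat unit module, and its formation commutes with base change and tensor products.

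\begin{lemm}\label{l:etale}
For every \'etale $R$-algebra $B$, the module $W_{n}(B)$ is perfect over $A[F]$.
\end{lemm}
\begin{proof}
We must show that $\RHom_{A[F]}(W_{n}(B),-)$ commutes with direct sums. Filtering complexes by the powers of the nilpotent kernel of $A[F]\to R[F]$ reduces us to $n=1$. \'Etale algebras lift along surjections \cite[Tag 04D1]{St} and descend through filtered colimits. So by base change we may assume that $R=\Fp[t_{1},\dots,t_{s}]$.

Choose algebra generators $y_{1},\dots,y_{m}$ of $B$, and let $B_{e}$ be the $R$-span of their monomials of degree at most $e$. As $B=R\cdot F(B)$, there is a $c$ with $B_{m(p-1)}\subset R\cdot F(B_{c})$. Dividing exponents by $p$ with remainder gives $B_{e}\subset R\cdot F(B_{c+\lfloor e/p\rfloor})$ for all $e$. Hence $L=B_{2c}$ satisfies $L\subset R\cdot F(L)$ and generates $B$ over $R[F]$.

Frobenius is flat on $R$, so $R\cdot F^{r}(L)\cong F^{r*}L$ and $B=\varinjlim_{r}F^{r*}L$. This yields an exact sequence
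\[
0\to R[F]\otimes_{R}L\to R[F]\otimes_{R}L\to B\to0.
\]
The module $L$ is perfect over $R$, and $R[F]$ is flat as a right $R$-module. So $B$ is perfect over $R[F]$.
\end{proof}

We now prove Theorem \ref{t:cons}.

\begin{proof}
Let $X=\Spec R$. The endomorphism $1-\beta F$ of the smooth $R$-group scheme $W_{n}^{m}$ induces the identity on the Lie algebra, so it is \'etale. It is surjective because the fibres of $W_{n}^{m}$ are connected. Its kernel $H_{\beta}$ is an affine \'etale group scheme. The stalk of $H_{\beta}$ at an algebraically closed field $\kappa$ is the kernel of a surjective endomorphism of the free $\Lambda$-module $W_{n}(\kappa)^{m}$, so it is free. Thus $H_{\beta}\in\Dc(X_{\et},\Lambda)$. Both $\Sol(M_{\beta})$ and $\Sol^{\et}(M_{\beta})$ are represented by $H_{\beta}$, whose formation commutes with base change.

By Lemma \ref{l:beta}, for every perfect unit complex $M$ we conclude that $\Sol^{\et}M\in\Dc(X_{\et},\Lambda)$, and that the natural maps
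\[
\epsilon^{-1}\Sol^{\et}M\to\Sol M,\qquad f^{-1}\Sol^{\et}M\to\Sol^{\et}({\mathbb L}f^{*}M)
\]
are isomorphisms. For two such complexes, Theorem \ref{t:tor} gives
\[
\RHom(M,N)=\RHom(\epsilon^{-1}\Sol^{\et}N,\Sol M)=\RHom(\Sol^{\et}N,\Sol^{\et}M).
\]
Likewise Corollary \ref{c:graded} gives $M=\RHom_{\Lambda}(\Sol^{\et}M,W_{n}\cO)$.

For an \'etale map $g:\Spec B\to X$, the identity of $W_{n}(B)$ defines a morphism
\begin{equation}\label{e:g}
g_{!}\Lambda\to\Sol^{\et}(W_{n}(B)).
\end{equation}
By Lemma \ref{l:etale}, both sides commute with base change. Over an algebraically closed field, (\ref{e:g}) is an isomorphism by the Artin-Schreier-Witt sequence. So it is always an isomorphism.

Affine $\Fp$-schemes have \'etale $p$-cohomological dimension at most one (\cite[X, 5.1]{SGA4} and a limit argument). By \cite[Proposition 6.4.8]{BS}, $\Dc(X_{\et},\Lambda)$ is therefore the category of compact objects of $D(X_{\et},\Lambda)$, which is the thick subcategory generated by the $g_{!}\Lambda$. This proves essential surjectivity for affine $X$. The general case follows by Zariski descent.

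In (1), inverse images have already been treated. The multiplication map
\[
\Sol^{\et}M\Lot_{\Lambda}\Sol^{\et}N\to\Sol^{\et}(M\Lot N)
\]
is an isomorphism on the generators $W_{n}(B)$ by (\ref{e:g}), hence in general.

In (2), the functor $f_{!}$ preserves $\Dc$ by \cite[XVII, \S5]{SGA4}. For \'etale $f$, the assertion follows from the formula for the quasi-inverse and the identity $\RuHom(f_{!}K,W_{n}\cO)={\mathbb R}f_{*}\RuHom(K,W_{n}\cO)$. For proper $f$, the functor $f_{!}$ is right adjoint to $f^{-1}$, and an anti-equivalence exchanges right and left adjoints.
\end{proof}

\subsection{Comparison in the embeddable case}

Let $k$ be a perfect field. Let $i:X\to U$ be a closed immersion of a $k$-scheme into an open subscheme of a proper smooth $W_{n}(k)$-scheme. Ohkawa's category is the category ${\mathcal C}_{U,X,\emptyset}$ of objects of $D^{b}_{\rm lfgu}({\mathcal D}_{F,U})^{\circ}$ supported on $X$ \cite[Proposition 4.3]{Oh}. His theorem and Theorem \ref{t:cons} give an equivalence
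\[
\Phi:{\mathcal C}_{U,X,\emptyset}\xrightarrow{\cong}\Dl(X/W_{n})^{\circ}
\]
commuting with the solution functors. We check that, up to the normalizing shift, $\Phi$ evaluates a crystal on the thickening $W_{n}X$.

Let $\Spec S\subset U$ be affine open of pure dimension $e$, and let $\Spec R$ be its intersection with $X$. Choose a smooth $p$-adic formal lift of $S$ over $W(k)$ with a lift of Frobenius. This makes sections of ${\mathcal D}_{F,U}$-modules over $\Spec S$ into $S[F]$-modules. As in Lemma \ref{l:dwork} (2), it also gives an equivariant map $S\to W_{n}(S/p)\to W_{n}(R)$.

\begin{prop}\label{p:compare}
For ${\mathcal M}\in{\mathcal C}_{U,X,\emptyset}$ there is a natural isomorphism
\[
\Phi({\mathcal M})|_{\Spec R}\cong W_{n}(R)\Lot_{S}\RG(\Spec S,{\mathcal M})[-e]\quad\text{in }D(W_{n}(R)[F]).
\]
\end{prop}
\begin{proof}
For $L\in\Dc((\Spec S)_{\et},\Lambda)$ there is a natural map
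\[
W_{n}(R)\Lot_{S}\RHom_{\Lambda}(L,\cO_{U})\to\RHom_{\Lambda}(i^{-1}L,W_{n}\cO_{X}),
\]
where the two $\RHom$ are taken on the \'etale sites of $\Spec S$ and $\Spec R$. For $L=g_{!}\Lambda$ with $g:\Spec B\to\Spec S$ \'etale, it is the isomorphism $W_{n}(R)\otimes_{S}B\to W_{n}(R\otimes_{S}B)$. Hence it is an isomorphism for all $L$.

Now take $L=i_{*}K$, where $K$ is Ohkawa's solution complex of $\mathcal M$. By \cite[Theorem 4.12]{Oh}, we have $\RHom_{\Lambda}(L,\cO_{U})=\RG(\Spec S,{\mathcal M})[-e]$. The target is $\Phi({\mathcal M})|_{\Spec R}$ by Theorem \ref{t:cons}.
\end{proof}

\end{document}
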